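\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Supercooled liquids, heat baths, and exact bounds for the relaxation time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec1}

Anybody who simulates a glass-forming liquid has to make two choices: the
interactions between the particles and their equations of motion. The
first choice is usually made with great care, whereas the second one is
often a matter of convenience. The justification for this is one of the
central messages of the lecture notes of Kob~\cite{kob}. If in a binary
Lennard-Jones mixture the Newtonian dynamics is replaced by a strongly
damped stochastic one, the $\alpha$-relaxation changes only by an overall
shift of the time scale~\cite{gleim}. Similar observations have been made
for Brownian and Monte Carlo dynamics~\cite{szamel,berthier}.
Mode-coupling theory (MCT) rationalizes them, since in its equations the
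short-time part of the memory function fixes only the unit of
time~\cite{franosch,fuchs}.

Both arguments have a limited reach. The simulations cover a few decades
of slowing down, and MCT is an approximation that leaves out the activated
processes expected at low temperatures. The rate of such a process does
depend on the friction and the memory of the bath, through the curvature
of the barrier~\cite{kramers,grote}, and for Lennard-Jones particles this
curvature is unbounded. Thus it is not obvious that different dynamics
have the same activation energy in a large system.

The closest rigorous results come from the theory of hypocoercivity. If the
Hessian of the potential is suitably bounded, the relaxation rate of
Langevin dynamics can be estimated in terms of the Brownian
one~\cite{dms,cao,bernard}; see Refs.~\cite{eberle,ye} for recent
developments. Singular potentials have been treated with constants that
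depend on the number of particles~\cite{baudoin,camrud}. For baths with
memory one has convergence results for a given finite
system~\cite{ottobre,duong}, and it is known that the relaxation time cannot
be smaller than about the square root of the Brownian one~\cite{brigati}.
These results concern the slowest mode of the whole system, which in a large
box has little to do with the $\alpha$-relaxation.

The goal of the present text is to compare the $\alpha$-relaxation times
themselves, without approximation, uniformly in the system size, and down
to zero temperature. Let $\tau_B$ be the relaxation time of an intermediate
scattering function for Brownian dynamics, and $E\simeq T\ln\tau_B$ the
corresponding activation energy. For a Lennard-Jones mixture with a smooth
cut-off we will prove that the relaxation time $\tau$ of the stochastic
dynamics obeys, for {\it every} friction $\zeta>0$,
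\[
\zeta\tau_B\le\tau\le\left(\zeta+\frac{K}{\zeta}\right)\tau_B ,\qquad
K={\rm const}\cdot(1+E)^{7/6}.
\]
For a bath with memory the ratio $\tau/\tau_B$ lies between multiples of
$1/K$ and $K^2$. The strictly Newtonian case $\zeta=0$ is not covered.

In Sec.~\ref{sec2} we define the dynamics and state the result. In
Sec.~\ref{sec3} we reduce it to estimates for the derivatives of one
function that belongs to the Brownian system. These estimates, which are the
main new ingredient, are proved in Sec.~\ref{sec4}.

\section{Heat baths and relaxation times: Definitions and main result}
\label{sec2}

Let us consider $N$ particles of unit mass in a periodic box $\Lambda$ of side
$L\ge4$ in $d\ge2$ dimensions, and set $k_B=1$. The potential energy is
$U=\sum_{j<k}V_{jk}(|x_j-x_k|)$. The pair potentials are smooth for $r>0$ and
vanish for $r\ge1$, which fixes the unit of length. For $r<1$ we assume
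\begin{equation}
V_{jk}(r)\ge c_0r^{-n}-c_1,\qquad |V^{(m)}_{jk}(r)|\le c_1r^{-n-m}\quad(m=0,1,2),
\label{pot}
\end{equation}
with $c_0>0$ and $n>d$, and that each higher derivative is bounded by an
inverse power of $r$. The mixture of Ref.~\cite{kob}, cut off smoothly, has
$d=3$ and $n=12$.

The {\it Brownian dynamics} with unit friction is
\begin{equation}
\dot x=-\nabla U+\sqrt{2T}\,\eta ,
\label{bd}
\end{equation}
where $x=(x_1,\dots,x_N)$ and $\eta$ is a unit white noise. Its generator is
$-H$, with $H=-T\Delta+\nabla U\cdot\nabla$. We compare it with particles that
have inertia and are coupled to a heat bath:
\begin{equation}
\begin{aligned}
\dot x&=v,\qquad
\dot v=-\nabla U-\zeta_0v+\sum_lg_lw_l+\sqrt{2\zeta_0T}\,\eta_0,\\
\dot w_l&=-g_lv-\nu_lw_l+\sqrt{2\nu_lT}\,\eta_l .
\end{aligned}
\label{gle}
\end{equation}
Here $\zeta_0\ge0$, there are finitely many bath modes $w_l\in\mathbb R^{dN}$ with
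$g_l,\nu_l>0$, and the noises are independent. Eliminating the $w_l$ gives a
generalized Langevin equation with the memory kernel
$2\zeta_0\delta(t)+\sum_lg_l^2e^{-\nu_lt}$ and the total friction
$\zeta=\zeta_0+\sum_lg_l^2/\nu_l$. Without bath modes Eq.~(\ref{gle}) is the
{\it stochastic dynamics} of Ref.~\cite{kob}. If there is at least one mode we
speak of a {\it bath with memory}. All averages $\langle\cdot\rangle$ are taken in
canonical equilibrium, in which the components of $v$ and $w_l$ are
independent Gaussians of variance $T$. The corresponding scalar product and
norm are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

For a species $\alpha$ with $N_\alpha$ particles and a wave-vector $q\neq0$
compatible with the box, we put
\begin{equation}
f(x)=a\sum_{j\in\alpha}e^{iq\cdot x_j}\,{\bf e}_j,\qquad
\Phi(t)=\langle f(x(0))\cdot f(x(t))\rangle ,
\label{obs}
\end{equation}
with $a>0$ chosen such that $\|f\|=1$. Complex numbers are regarded as pairs of
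real ones, operators act on each component, and scalar products include the
sum over components. If the ${\bf e}_j$ are orthonormal, $\Phi$ is the incoherent
intermediate scattering function $F_s(q,t)$. If they are all the same unit
vector, $\Phi$ is the normalized coherent function $F(q,t)/S(q)$ of the species.
We treat both cases together, and we write $\Phi_B$ for the same correlator
under the dynamics~(\ref{bd}).

Since $\Phi$ can oscillate, it is convenient to use the time average
\begin{equation}
G(z)=z\int_0^\infty e^{-zt}\Phi(t)\,dt ,
\end{equation}
and likewise $G_B$. For a given level $0<h<1$ we define the relaxation times by
\begin{equation}
G(1/\tau)=h,\qquad G_B(1/\tau_B)=h .
\end{equation}
(For $\Phi=e^{-t/t_0}$ and $h=1/2$ this gives $\tau=t_0$. A level below the plateau
gives the $\alpha$-relaxation time.) The function $G_B$ increases strictly from
0 to 1, since $\langle f\rangle=0$ and the set of configurations without collisions
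is connected. Hence $\tau_B$ is unique. For $\tau$ we allow any solution.

We take $0<T\le T_1$, and we let the density, $|q|$, and $N_\alpha/N$ vary in
fixed compact subsets of $(0,\infty)$. The letters $c,C$ denote positive constants
that may change from line to line. They depend on these bounds, on
$d,n,c_0,c_1$, and on the order of the moment considered, but {\it never on $N$
or $T$}. A constant $C_h$ may also depend on $h$, and a constant $C_b$ on
$h,\zeta,g_1,\nu_1$.

\medskip\noindent{\bf Theorem.} {\it Let $E=T\ln(2+\tau_B)$ and
$K=C_h(1+E)^{1+2/n}$, with $C_h$ sufficiently large. For the stochastic dynamics
with any friction $\zeta>0$ one has
\begin{equation}
\zeta\tau_B\le\tau\le\left(\zeta+K/\zeta\right)\tau_B .
\label{main1}
\end{equation}
For any bath with memory one has}
\begin{equation}
\frac{\tau_B}{C_bK}\le\tau\le C_bK^2\tau_B .
\label{main2}
\end{equation}

Some comments on this result:
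\begin{itemize}
\item For a fixed bath, $|\ln(\tau/\tau_B)|\le{\rm const}+(2+4/n)\ln(1+E)$. If
the Brownian liquid is strong, in the sense that $E$ stays bounded, then
$\tau/\tau_B$ stays between two positive constants all the way to $T=0$. If it is
fragile, the ratio can change only like a power of the activation energy.
\item In every case $\ln\tau/\ln\tau_B\to1$ as $\tau_B\to\infty$, uniformly in $N$.
Whether the data follow an Arrhenius law, a Vogel-Fulcher law or a power-law,
the activation energy, the temperature of divergence and the exponent are
therefore the same for all baths.
\item The non-ergodicity parameter can be defined as the infimum of the levels
$h$ for which the relaxation time stays bounded as $N\to\infty$. By the Theorem it
does not depend on the bath.
\item The constant $C_b$ does not depend on the number of bath modes. Thus the
kernel may have a slow tail, as long as the total friction is kept fixed.
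\item Equation~(\ref{main1}) has the form that one would guess from a single
barrier of curvature $K$, for which Kramers' rate gives
$\tau/\tau_B=\zeta+K/\zeta+\dots$ at large friction~\cite{kramers}. The power
$1+2/n$ relates the curvature $r^{-n-2}$ of a close contact to its energy
$r^{-n}$. No assumption on barriers is, however, made in the proof.
\end{itemize}

\section{Variational bounds for the relaxation dynamics}
\label{sec3}

In this section we derive the Theorem from the estimates~(\ref{key}) below. The
tool is a pair of variational bounds of a standard type~\cite{klo,lqsy}.
Variational formulas for correlation times are also used in
Ref.~\cite{dechant}, and the expansion in polynomials of the velocity is the
one that underlies Refs.~\cite{dms,bernard}.

\subsection{The general formalism}
\label{sec3.1}

The generator of Eq.~(\ref{gle}) is ${\cal A}+{\cal S}$, where
\begin{align*}
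{\cal A}&=v\cdot\nabla-\nabla U\cdot\nabla_v+\sum_lg_l(w_l\cdot\nabla_v-v\cdot\nabla_{w_l}),\\
{\cal S}&=\zeta_0(T\Delta_v-v\cdot\nabla_v)+\sum_l\nu_l(T\Delta_{w_l}-w_l\cdot\nabla_{w_l}).
\end{align*}
The operator ${\cal A}$ is antisymmetric and changes the parity under $v\to-v$.
The operator $B=z-{\cal S}$ is symmetric and preserves this parity. On a Hermite
polynomial of degree $m_0$ in $v$ and $m_l$ in $w_l$ it acts as the factor
$z+m_0\zeta_0+\sum_lm_l\nu_l$. We write $\|\varphi\|_\pm^2=\langle\varphi,B^{\pm1}\varphi\rangle$.

The singularity of the potential causes no problem at fixed $N$ and $T$. The
total energy, including $\sum_l|w_l|^2/2$, is a Lyapunov function for
Eq.~(\ref{gle}). For Eq.~(\ref{bd}) the collisions have zero capacity, since the
Boltzmann factor vanishes there faster than any power of the distance. Call a
function {\it regular} if it is smooth away from collisions and each of its
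derivatives is bounded by a polynomial in the total energy. For such functions
all integrations by parts can be done without boundary terms.

Let $u$ be the Laplace transform of the expectation of $f(x(t))$ for given initial
data. It is bounded, it solves $(B-{\cal A})u=f$, and it is smooth by
H\"ormander's theorem. Furthermore $\langle f,u\rangle=G(z)/z$. We have
\begin{equation}
\|u\|_+^2\le\langle f,u\rangle,\qquad
\langle\varphi,f\rangle=\langle(B+{\cal A})\varphi,u\rangle\quad\mbox{for regular }\varphi .
\label{basic}
\end{equation}
To see this we use, as in Ref.~\cite{helffer}, a smooth cut-off $\chi$ of the total
energy divided by a large number $R$. It has compact support and ${\cal A}\chi=0$.
Multiplying the equation by $\chi^2u$ gives
$\|\chi u\|_+^2=\langle\chi^2u,f\rangle+O(1/R)$, because the squared gradients of $\chi$
in $v$ and $w_l$ are $O(1/R)$. Multiplying it by $\chi\varphi$ gives the second
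relation in the limit $R\to\infty$.

Now split $u=u_e+u_o$ into its even and odd part. For even $\varphi$,
Eq.~(\ref{basic}) reads
$\langle\varphi,f\rangle=\langle B\varphi,u_e\rangle+\langle{\cal A}\varphi,u_o\rangle$. For odd $\varphi$ its
left side vanishes, and hence
$\langle f,u\rangle=\langle f+{\cal A}\varphi,u_e\rangle+\langle B\varphi,u_o\rangle$. The
Cauchy-Schwarz inequality and $\|u_e\|_+^2+\|u_o\|_+^2\le G(z)/z$ thus give
\begin{align}
G(z)&\ge\frac{z\langle\varphi,f\rangle^2}{\|\varphi\|_+^2+\|{\cal A}\varphi\|_-^2}
&&\mbox{for even }\varphi,\label{low}\\
G(z)&\le z\left(\|\varphi\|_+^2+\|f+{\cal A}\varphi\|_-^2\right)
&&\mbox{for odd }\varphi.\label{up}
\end{align}

Our trial functions are built from the solution of the Brownian problem,
\[
\psi=(p+H)^{-1}f,\qquad{\cal D}=\langle\psi,H\psi\rangle=T\|\nabla\psi\|^2,\qquad p>0 .
\]
The function $\psi$ is bounded. It is therefore regular, by the interior Schauder
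estimates on balls whose radius is an inverse power of the energy. With
$\Omega^2=\langle f,Hf\rangle$ the spectral theorem and the Cauchy-Schwarz inequality give
\begin{gather}
G_B(p)=p\langle f,\psi\rangle=p^2\|\psi\|^2+p{\cal D},\qquad
\|H\psi\|\le1,\qquad T\|\nabla H\psi\|^2\le\Omega^2,\label{spec}\\
1-G_B(p)=\langle f,H\psi\rangle\le\min\left(\Omega\sqrt{\cal D},\ \Omega^2/p\right).\label{spec2}
\end{gather}
In Sec.~\ref{sec4} we will prove that $\Omega\le C$ and that
\begin{equation}
T^2\|\nabla^2\psi\|^2\le\Sigma,\qquad
T\|H\nabla\psi\|^2+T^3\|\nabla^3\psi\|^2\le CK_0(1/p)\,\Sigma .
\label{key}
\end{equation}
Here the squares are summed over all coordinates, and
\[
\Sigma=K_0(1/p){\cal D}+3,\qquad K_0(t)=C_0\,[1+T\ln(2+t)]^{1+2/n},
\]
with a constant $C_0\ge1$ of the same type as $C$.

For the proof of the Theorem we will take $p=1/\tau_B$ and $z=1/\tau$, so that
$G(z)=G_B(p)=h$. Equation~(\ref{spec2}) then shows that $1\le C_h{\cal D}$ and
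$p\le C_h$. Since $1-\Phi(t)\le t^2\|v\cdot\nabla f\|^2/2=\Omega^2t^2/2$, we also have
$1-h\le\Omega^2/z^2$. For these values of $p$ and $z$ we thus can use
\begin{equation}
\Sigma\le K{\cal D},\qquad p\le C_h,\qquad z\le C_h .
\label{absorb}
\end{equation}

\subsection{Application to the stochastic dynamics}
\label{sec3.2}

We first let $z>0$ be arbitrary. In Eq.~(\ref{low}) we put $\varphi=\psi$ with
$p=z(z+\zeta)$. Since ${\cal A}\psi=v\cdot\nabla\psi$, the denominator is
$z\|\psi\|^2+{\cal D}/(z+\zeta)=\langle f,\psi\rangle/(z+\zeta)$, and we find
\begin{equation}
G(z)\ge G_B\big(z(z+\zeta)\big).
\label{sdlow}
\end{equation}
In Eq.~(\ref{up}) we put $\varphi=v\cdot\nabla\psi$, now with arbitrary $p$. Then
\[
f+{\cal A}\varphi=p\psi+Q[\psi],\qquad
Q[\psi]=(v_\beta v_\gamma-T\delta_{\beta\gamma})\partial_\beta\partial_\gamma\psi ,
\]
where repeated Greek indices are summed over all $dN$ coordinates. The function
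$Q[\psi]$ has Hermite degree two and $\|Q[\psi]\|^2=2T^2\|\nabla^2\psi\|^2$. Hence
\begin{equation}
G(z)\le p^2\|\psi\|^2+z(z+\zeta){\cal D}+z\Sigma/\zeta .
\label{sdup}
\end{equation}

Now let $z=1/\tau$ and $p=1/\tau_B$. Equation~(\ref{sdlow}) gives $z(z+\zeta)\le p$,
which implies the lower bound in Eq.~(\ref{main1}). Comparing Eq.~(\ref{sdup})
with $h=p^2\|\psi\|^2+p{\cal D}$ and using Eq.~(\ref{absorb}), we obtain
$p\le z(z+\zeta+K/\zeta)$. Since $z\le p/\zeta\le C_h/\zeta$, the upper bound follows
after increasing the constant in $K$.

\subsection{Application to a bath with memory}
\label{sec3.3}

Here the velocities need not be damped directly, so we must use trial functions
whose error terms contain a bath variable. Put $\bar w=w_1/g_1$ and
$\sigma=\sum_lg_lw_l$, and note that ${\cal A}\bar w=-v$. Again $z=1/\tau$ and $p=1/\tau_B$.

For the lower bound we choose $\varphi=\psi+\bar w\cdot\nabla\psi$. The terms
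$v\cdot\nabla\psi$ cancel in ${\cal A}\varphi$, which leaves
${\cal A}\varphi=\bar w_\beta v_\gamma\partial_\beta\partial_\gamma\psi$. Therefore
\[
\|\varphi\|_+^2+\|{\cal A}\varphi\|_-^2\le
z\|\psi\|^2+\frac{z+\nu_1}{g_1^2}{\cal D}+\frac{\Sigma}{g_1^2\nu_1}
\le z\|\psi\|^2+C_bK{\cal D}.
\]
As $\langle\varphi,f\rangle=h/p$, Eq.~(\ref{low}) gives
$h\le p^2\|\psi\|^2+p^2C_bK{\cal D}/z$. By Eq.~(\ref{spec}) this means
$z\le C_bKp$, which is the lower bound in Eq.~(\ref{main2}).

For the upper bound we choose
$\varphi=v\cdot\nabla\psi+\bar w_\beta v_\gamma\partial_\beta\partial_\gamma\psi$, for which
\[
\|\varphi\|_+^2\le(z+\zeta){\cal D}+(z+\zeta+\nu_1)\Sigma/g_1^2 .
\]
The second term of $\varphi$ removes $Q[\psi]$ from ${\cal A}\varphi$, and one finds
$f+{\cal A}\varphi=p\psi+r_1+r_2+r_3$ with
\begin{gather*}
r_1=\sigma\cdot\nabla\psi,\qquad
r_2=(\bar w_\beta\sigma_\gamma-T\delta_{\beta\gamma})\partial_\beta\partial_\gamma\psi,\\
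r_3=\bar w_\beta\left(Q[\partial_\beta\psi]-H\partial_\beta\psi\right).
\end{gather*}
Each of these three functions has zero average over the bath variables and is
hence orthogonal to $\psi$. Decomposing them into Hermite polynomials gives
\begin{gather*}
\|r_1\|_-^2\le\zeta{\cal D},\qquad
\|r_2\|_-^2\le\left(\frac1{\nu_1}+\frac{\zeta}{g_1^2}\right)T^2\|\nabla^2\psi\|^2,\\
\|r_3\|_-^2\le\frac{2T^3\|\nabla^3\psi\|^2+T\|H\nabla\psi\|^2}{g_1^2\nu_1}.
\end{gather*}
With Eqs.~(\ref{key}) and (\ref{absorb}), the bound~(\ref{up}) becomes
$h\le p^2\|\psi\|^2+zC_bK^2{\cal D}$. Thus $p\le C_bK^2z$, which completes
Eq.~(\ref{main2}).

\subsection{The correlator in the time domain}
\label{sec3.4}

In simulations the relaxation time is usually read off from $\Phi(t)$ itself. For
the stochastic dynamics our bounds can be transferred to this function. Let
$0<\epsilon<1/e$, $\vartheta=\epsilon^{-1}\ln(1/\epsilon)$ and $t\ge5\vartheta/\zeta$. Then
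\begin{equation}
\Phi_B\!\left(\frac{\vartheta t}{\zeta}\right)-3\epsilon\le\Phi(t)\le
\Phi_B\!\left(\frac{t}{\vartheta\,[2\zeta+K_0(t/\zeta)/\zeta]}\right)+3\epsilon ,
\label{time}
\end{equation}
where the left inequality may fail on a set of times of total length at most
$2/(\epsilon\zeta)$. This length is microscopic, in that it depends on neither $T$
nor $N$.

For the proof let $f_t=e^{t({\cal A}+{\cal S})}f$, and let $f_t^o$ be its odd part. The
function $\Psi(t)=\|f_{t/2}\|^2$ is non-increasing and lies in $[0,1]$. Taking the
adjoint of the dynamics amounts to reversing the velocities, so that
$\Phi(t)=\Psi(t)-2\|f_{t/2}^o\|^2$. The cut-off argument used for Eq.~(\ref{basic})
gives $2\int_0^\infty\langle f_t,-{\cal S}f_t\rangle dt\le1$, and $-{\cal S}\ge\zeta$ on odd
functions. Hence
\begin{equation}
\Psi\ge\Phi,\qquad\int_0^\infty(\Psi-\Phi)\,dt\le2/\zeta .
\label{env}
\end{equation}
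In particular the time average $G_\Psi(z)$ of $\Psi$ lies between $G(z)$ and
$G(z)+2z/\zeta$. By monotonicity,
\begin{equation}
\Psi(t)-e^{-zt}\le G_\Psi(z)\le\Psi(t)+zt ,
\label{taub}
\end{equation}
and the same holds for $\Phi_B$ and $G_B$.

With $z=\epsilon/t$, Eqs.~(\ref{sdlow}) and (\ref{taub}) give
$\Psi(t)\ge G_B(\zeta z)-\epsilon\ge\Phi_B(\vartheta t/\zeta)-2\epsilon$. The left part of
Eq.~(\ref{time}) now follows from Eq.~(\ref{env}). For the right part take
$z=\vartheta\epsilon/t\le\epsilon\zeta/5$ and $p=z[2\zeta+K_0(t/\zeta)/\zeta]$. Then
$1/p\le t/\zeta$, and Eq.~(\ref{sdup}) gives $G(z)\le G_B(p)+3z/\zeta$. Therefore
$\Phi(t)\le\Psi(t)\le G_B(p)+2\epsilon\le\Phi_B(\epsilon/p)+3\epsilon$, as claimed.

\section{Static and dynamic properties of the Brownian liquid}
\label{sec4}

It remains to prove Eq.~(\ref{key}). Our starting point is Bochner's identity,
which for regular $\varphi(x)$ follows from $\nabla H\varphi=H\nabla\varphi+\nabla^2U\,\nabla\varphi$:
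\begin{equation}
T^2\|\nabla^2\varphi\|^2=\|H\varphi\|^2-T\langle\nabla\varphi,\nabla^2U\,\nabla\varphi\rangle .
\label{boch}
\end{equation}
If the Hessian were bounded from below, the first estimate would follow at once,
and this is how the identity is used in Refs.~\cite{cao,bernard}. In a large
liquid, however, there is always a very close pair somewhere. We will show that
such pairs are rare, and that a particle influences only polynomially many
others within a given time. Together these two facts allow us to cut off the
Hessian at the value $K_0$.

\subsection{Close encounters in equilibrium}
\label{sec4.1}

Let $\delta_k$ be the distance from particle $k$ to its nearest neighbor, or 1 if
this is smaller. Let $\delta(y,R)$ be the smallest $\delta_k$ among the particles
within distance $R$ of the point $y$, or 1 if there are none. Comparing volumes
shows that there are at most $C[1+R/\delta(y,R)]^d$ such particles. We claim that
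\begin{equation}
{\rm Prob}\left[\delta(y,3)^{-n}\ge s\right]\le Ce^{(C-cs)/T}\qquad(s>0),
\label{tail}
\end{equation}
where $y$ is a fixed point or the position of a given particle. This is a bound
of Ruelle's type~\cite{ruelle}. Since we need its dependence on $T$ in the
canonical ensemble, we give a proof, which uses the closest-pair argument known
from stability estimates~\cite{basuev}. Only the upper bound on the density
enters.

Let $U_k$ be the interaction energy of particle $k$ with all others, and fix the
positions of the others. For a small constant $r_0$, the points closer than $r_0$
to one of them fill at most a quarter of the box. By Markov's inequality the
same is true for the points that have more than $C$ particles within distance
1. On the remaining half of the box we have $U_k\le C_1$ with a constant $C_1$.
Consequently
\begin{equation}
|\Lambda|^{-1}\!\int e^{-U_k/T}dx_k\ge\tfrac12e^{-C_1/T},
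\label{insert}
\end{equation}
and the conditional density of $x_k$ is at most $2|\Lambda|^{-1}e^{(C_1-U_k)/T}$.

For bounded $s$ the claim is trivial, so let $s$ be large and suppose that
$\delta(y,3)^{-n}\ge s$. Start with a particle that realizes $\delta(y,3)$. If a particle
within distance 1 of the current one has less than half its value of $\delta_k$, move
on to that particle. After some number $m\ge0$ of moves this stops at a particle
$k$ with $|x_k-y|\le m+3$ and $\delta_k^{-n}\ge2^{mn}s$, which has at most $C\delta_k^{-d}$
particles within distance 1. Since $n>d$,
\[
U_k\ge c_0\delta_k^{-n}-C\delta_k^{-d}\ge c_02^{mn}s/2 .
\]
Summing over $k$ and $m$ with the bound for the conditional density, we find that
the probability is at most
\[
C\sum_{m\ge0}(m+3)^d\,e^{(C_1-c_02^{mn}s/2)/T}.
\]
(If $y=x_j$, the term $k=j$ lacks the factor $1/|\Lambda|$, but it occurs only once.)
As $T\le T_1$, this proves Eq.~(\ref{tail}). It follows that all moments of
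$1/\delta(y,3)$ are bounded uniformly in $N$ and $T$. Using $n>d$ again, it also
follows that for any constant $C'$
\begin{equation}
\left\langle\exp[C'\delta(y,3)^{-d}/T]\right\rangle\le Ce^{C/T},
\label{expmom}
\end{equation}
with $C$ depending on $C'$.

We will need a version of these quantities that depends continuously on the
configuration. Define $b_j\ge1$ by
\[
1/b_j=\min_k\left[\delta_k+(|x_k-x_j|-2)_+\right].
\]
This length lies between $\delta(x_j,3)$ and $\delta(x_j,2)$. It is a minimum of functions
that depend on at most three particles and have bounded gradients. Hence
$|\nabla b_j|\le Cb_j^2$, and $b_j^n$ obeys the tail bound~(\ref{tail}).

The particles within distance 2 of $x_j$ are mutually separated by at least
$1/b_j$. Hence, for $m>d$, the sum of $|x_j-x_k|^{-m}$ over the interaction partners
of $j$ is at most $Cb_j^m$. The same bound $Cb_j^m$ holds for the corresponding sum
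around each of these partners. With Eq.~(\ref{pot}) and the Cauchy-Schwarz
inequality we obtain $|\nabla_jU|\le Cb_j^{n+1}$ and, for any vector $\xi=(\xi_1,\dots,\xi_N)$,
\begin{equation}
|\xi\cdot\nabla^2U\xi|\le c_2\sum_jb_j^{n+2}|\xi_j|^2,\qquad
|\nabla^2U\xi|^2\le C\sum_jb_j^{2n+4}|\xi_j|^2 ,
\label{hess}
\end{equation}
with a constant $c_2\ge1$.

As a first application we use Eq.~(\ref{boch}) for $f$. Since $|\nabla_jf|^2=a^2q^2$ is
constant for $j\in\alpha$, we get $\Omega^4\le\|Hf\|^2\le(Tq^2+C)\Omega^2$. Recalling that
$\Omega^2=Ta^2q^2N_\alpha$, we conclude that
\begin{equation}
\Omega\le C,\qquad a^2N\le C/T .
\label{omega}
\end{equation}

\subsection{The spreading of a local perturbation}
\label{sec4.2}

Let $X(t)$ be the Brownian dynamics started from an equilibrium configuration
$x$. Let $X'(t)$ be the dynamics of the system from which particle $i$ has been
removed, with the same initial positions and the same noises for the other
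particles. We measure the effect of the removal by
\[
J_i(t)=\sum_{j\ne i}\Delta_j(t),\qquad\Delta_j(t)=\min(1,|X_j(t)-X_j'(t)|),
\]
and we will show that
\begin{equation}
\frac1N\sum_i\langle J_i(t)^4\rangle\le Ce^{C/T}(1+t)^C .
\label{damage}
\end{equation}
The iteration used for this is the one familiar from the construction of
infinite-particle dynamics and from bounds on the velocity of
perturbations~\cite{lang,marchioro}.

Let $\ell_j=\sup_{s\le t}|X_j(s)-X_j(0)|$. To describe how well behaved a trajectory is
around a point $y$, we introduce
\[
Z(X,y)=1+\max_j\frac{\ell_j+b_j(0)^d}{(1+|X_j(0)-y|)^{1/4}}
+\int_0^t\max_j\frac{b_j(s)^{n+2+d}}{(1+|X_j(s)-y|)^{1/4}}\,ds .
\]
Here $b_j(s)$ is evaluated in the configuration $X(s)$. We first bound the moments
of $Z$, and then we bound $J_i$ in terms of $Z$.

By stationarity and the bound on the force, $\langle\ell_j^m\rangle\le C(1+t)^m$. By
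translation invariance, $X_j(0)$ is uniform and independent of $(\ell_j,b_j(0))$, and
$X_j(s)$ is uniform and independent of $b_j(s)$. We bound the $m$th power of each
maximum by the sum of the $m$th powers and use Minkowski's inequality for the time
integral. Since $(1+|x|)^{-m/4}$ is integrable for $m>4d$, this gives
\begin{equation}
\langle Z(X,y)^m\rangle\le C(1+t)^m
\label{zmom}
\end{equation}
for fixed $y$ and $m>4d$, and hence for all $m\ge1$.

Next we move $y$ to the position of particle $i$. The number of particles that are
initially within distance $R\ge1$ of $y$ is at most $CZ(X,y)R^{d+1}$. Furthermore $Z$
changes by less than a factor 2 if $y$ moves by a unit distance. Averaging over
unit balls around the $x_i$, we thus find
\[
\sum_iZ(X,x_i)^m\le C\int_\Lambda Z(X,y)^{m+1}dy ,
\]
whose average is at most $CN(1+t)^{m+1}$.

For $X'$ we compare with the ensemble in which the $N-1$ particles are in their
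own equilibrium and $x_i$ is independent and uniform. In that ensemble
Eq.~(\ref{zmom}) holds for $Z(X',x_i)$. The true initial distribution has a relative
density proportional to $e^{-U_i/T}$. Its normalization is bounded from below by
Eq.~(\ref{insert}). Since $-U_i$ is at most $c_1$ times the number of particles
within distance 1 of $x_i$, Eq.~(\ref{expmom}) for the $N-1$ particles shows that
this density has a mean square of at most $Ce^{C/T}$. Hence, by the Cauchy-Schwarz
inequality, the quantity $Z_i=Z(X,x_i)+Z(X',x_i)$ satisfies
\begin{equation}
\frac1N\sum_i\langle Z_i^m\rangle\le Ce^{C/T}(1+t)^{m+1}.
\label{zi}
\end{equation}

The rest of the argument is deterministic. Put $r_k=|x_k-x_i|$ and consider a
particle $j$ with $r=r_j\ge C_2Z_i^4$, where $C_2$ is a large constant. In both systems
every particle $k$ moves by at most
$Z_i(1+r_k)^{1/4}\le\max(r,r_k)^{1/2}$. Thus, if $r_k\le3r/2$ and $k$ interacts with $k'$ at
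some time in either system, then $r_{k'}\le2r$ and
\begin{equation}
|r_k-r_{k'}|\le4\sqrt r .
\label{hop}
\end{equation}

For two separations of length at least $\delta\le1$, the pair forces differ by at most
$C\delta^{-n-2}$ times the distance between the separations, capped at 1. (If this
distance is below $\delta/2$ use the mean value theorem, and otherwise the bound on
the force.) Particle $k$ has at most $Cb_k^d$ partners. Hence, if $i$ is not among
them, the forces on $k$ in the two systems differ by at most
\[
C\left(b_k^{n+2+d}+{b_k'}^{\,n+2+d}\right)\max_{k'}\Delta_{k'} ,
\]
where $k'$ runs over $k$ and its partners in either system. Let $A(s)$ be the maximum
of the prefactor over all $k\neq i$ with $r_k\le3r/2$. These particles stay within
distance $2r$ of $x_i$, so that
\[
\int_0^tA(s)\,ds\le CZ_ir^{1/4}\le CC_2^{-1/4}\sqrt r .
\]

Now let $l_*=\lfloor\sqrt r/8\rfloor$, and for $0\le l\le l_*$ let $D_l(s)$ be the largest $\Delta_k(s)$
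with $|r_k-r|\le4l\sqrt r$. None of these shells contains particle $i$. The noises
cancel in $X_k-X_k'$, and therefore Eq.~(\ref{hop}) gives
$D_l(s)\le\int_0^sA(s')D_{l+1}(s')\,ds'$ for $l<l_*$. Since $D_{l_*}\le1$, we obtain for large
$C_2$
\[
\Delta_j(t)\le\frac1{l_*!}\left(\int_0^tA(s)\,ds\right)^{l_*}\le2^{-l_*}.
\]
We sum this over $j$ and use $\Delta_j\le1$ for $r_j<C_2Z_i^4$. With the above bound on the
number of particles we get $J_i(t)\le CZ_i^{4d+5}$. Together with Eq.~(\ref{zi}) this
proves Eq.~(\ref{damage}).

\subsection{Bounds for the derivatives}
\label{sec4.3}

The function $\psi(x)$ is the Laplace transform, at $p$, of the noise average of
$f(X(t))$. Let $\psi^{(i)}$ be defined in the same way with $X'(t)$, leaving out the term
$j=i$ in Eq.~(\ref{obs}). This function is bounded and {\it does not depend on
$x_i$}. The difference $\theta_i=\psi-\psi^{(i)}$ obeys
\[
|\theta_i(x)|\le Ca\int_0^\infty e^{-pt}\left[1+\overline{J_i(t)}\right]dt ,
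\]
where the bar denotes the noise average at fixed $x$.

For a cut-off $\kappa\ge1$ we consider the contribution of the crowded particles,
\[
{\cal R}^2=\sum_i\left\langle Y_i|\theta_i|^2\right\rangle,\qquad
Y_i=b_i^{6n+14}\,{\bf 1}(b_i>\kappa).
\]
Equation~(\ref{tail}) and the Cauchy-Schwarz inequality give
$\|Y_i\|\le Ce^{(C-c\kappa^n)/T}$. By the inequalities of Minkowski and Cauchy-Schwarz,
\[
{\cal R}\le Ca\int_0^\infty e^{-pt}\Big[\sum_i\|Y_i\|\,
\langle(1+J_i(t))^4\rangle^{1/2}\Big]^{1/2}dt .
\]
We insert Eqs.~(\ref{omega}) and (\ref{damage}) and use $1/T\le e^{1/T}$. The factor $N$
from the sum is compensated by $a^2$, and we arrive at
\begin{equation}
{\cal R}\le C(1+1/p)^C\,e^{(C-c\kappa^n)/T}.
\label{rare}
\end{equation}

With this we can control the weighted gradients
$I_m=T\sum_j\langle b_j^m|\nabla_j\psi|^2\rangle$ for $1\le m\le2n+6$. Put
$\omega_j=(b_j^m-\kappa^m)_+$. Since $\nabla_j\psi=\nabla_j\theta_j$, an integration by parts in $x_j$
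gives
\[
T\langle\omega_j|\nabla_j\psi|^2\rangle=-\left\langle\theta_j,\
T\omega_j\nabla_j^2\psi+(T\nabla_j\omega_j-\omega_j\nabla_jU)\cdot\nabla_j\psi\right\rangle ,
\]
where $\nabla_j^2$ is the Laplacian in $x_j$. The functions $\omega_j$, $|\nabla_j\omega_j|$ and
$\omega_j|\nabla_jU|$ are all bounded by $CY_j^{1/2}$. Summing over $j$ we thus find
\[
I_m\le\kappa^m{\cal D}+C{\cal R}\left(T\|\nabla^2\psi\|+\|\nabla\psi\|\right).
\]
Now we choose $\kappa^n=C_3[1+T\ln(2+1/p)]$. By Eq.~(\ref{rare}), a sufficiently large
constant $C_3$ makes $C{\cal R}\le\min(1,\sqrt T)/(2c_2)$. With the abbreviation
$W=T\|\nabla^2\psi\|$ we then have
\begin{equation}
I_m\le\kappa^m{\cal D}+\frac{W+\sqrt{\cal D}}{2c_2}.
\label{im}
\end{equation}

Equations~(\ref{boch}), (\ref{hess}) and (\ref{spec}) give $W^2\le1+c_2I_{n+2}$. We insert
Eq.~(\ref{im}) and use $W/2\le W^2/2+1/8$ and $\sqrt{\cal D}/2\le(1+{\cal D})/4$. As $W$ is
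finite, this yields
\[
W^2\le3+3c_2\kappa^{n+2}{\cal D}.
\]
This is the first estimate in Eq.~(\ref{key}), with $K_0=K_0(1/p)=3c_2\kappa^{n+2}$.

For the second one we note that Eq.~(\ref{im}) now reads $I_m\le\kappa^m{\cal D}+\Sigma$, so that
\[
I_{2n+4}\le2K_0\Sigma,\qquad I_{2n+6}\le2K_0^2\Sigma .
\]
From $H\nabla\psi=\nabla H\psi-\nabla^2U\,\nabla\psi$ and Eqs.~(\ref{spec}) and (\ref{hess}) we get
\[
T\|H\nabla\psi\|^2\le2\Omega^2+CI_{2n+4}\le CK_0\Sigma .
\]
Applying Eq.~(\ref{boch}) to each component of $\nabla\psi$ gives
\[
T^3\|\nabla^3\psi\|^2\le T\|H\nabla\psi\|^2+c_2T^2\sum_j\langle b_j^{n+2}|\nabla\nabla_j\psi|^2\rangle .
\]
In the last sum we use the identity
$T\langle\omega|\nabla\varphi|^2\rangle=\langle\omega\varphi,H\varphi\rangle-T\langle\varphi,\nabla\omega\cdot\nabla\varphi\rangle$
with $\omega=b_j^{n+2}$ and $\varphi=\nabla_j\psi$. Since $|\nabla\omega|\le Cb_j^{n+3}$, we obtain
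\[
T^2\sum_j\langle b_j^{n+2}|\nabla\nabla_j\psi|^2\rangle\le
I_{2n+4}^{1/2}\left(T\|H\nabla\psi\|^2\right)^{1/2}+C\sqrt T\,I_{2n+6}^{1/2}\,W\le CK_0\Sigma .
\]
This completes the proof of Eq.~(\ref{key}), and hence of the Theorem.

\section{Summary and Perspectives}

We have shown that for Lennard-Jones type liquids of any size, and down to zero
temperature, the choice among the heat baths~(\ref{gle}) changes the structural
relaxation time by at most a power of the activation energy. The insensitivity to
the microscopic dynamics, which Ref.~\cite{kob} supports by simulations and by MCT
at intermediate temperatures, thus holds in this form for the exact dynamics,
activated processes included.

Several things have not been shown. The bounds allow the ratio $\tau/\tau_B$ to depend
on the level $h$, and so they do not prove that the shapes of the correlators are
identical. The constants have not been evaluated and are probably too large for a
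comparison with data. The finite range of the forces was used in
Sec.~\ref{sec4.2}, which excludes ionic systems such as silica. Finally, the friction
may be arbitrarily weak, but it may not vanish. An upper bound on the relaxation time
for strictly Newtonian dynamics would require information on the ergodic properties
of the Hamiltonian flow, and this remains an open problem.

\begin{thebibliography}{99}
\bibitem{kob} W. Kob, {\it Supercooled liquids, the glass transition, and computer
simulations}, Les Houches lecture notes, arXiv:cond-mat/0212344.
\bibitem{gleim} T. Gleim, W. Kob, and K. Binder, Phys. Rev. Lett. {\bf 81}, 4404 (1998).
\bibitem{szamel} G. Szamel and E. Flenner, Europhys. Lett. {\bf 67}, 779 (2004).
\bibitem{berthier} L. Berthier and W. Kob, J. Phys.: Condens. Matter {\bf 19}, 205130 (2007).
\bibitem{franosch} T. Franosch, W. G\"otze, M. R. Mayr, and A. P. Singh, {\it Structure and
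structure relaxation}, arXiv:cond-mat/9807017.
\bibitem{fuchs} M. Fuchs and Th. Voigtmann, Phil. Mag. B {\bf 79}, 1799 (1999).
\bibitem{kramers} H. A. Kramers, Physica {\bf 7}, 284 (1940).
\bibitem{grote} R. F. Grote and J. T. Hynes, J. Chem. Phys. {\bf 73}, 2715 (1980).
\bibitem{dms} J. Dolbeault, C. Mouhot, and C. Schmeiser, Trans. Amer. Math. Soc. {\bf 367},
3807 (2015).
\bibitem{cao} Y. Cao, J. Lu, and L. Wang, Arch. Ration. Mech. Anal. {\bf 247}, 90 (2023).
\bibitem{bernard} E. Bernard, M. Fathi, A. Levitt, and G. Stoltz, {\it Hypocoercivity with
Schur complements}, arXiv:2003.00726.
\bibitem{eberle} A. Eberle and F. L\"orler, {\it Relaxation times of non-reversible Markov
processes}, arXiv:2607.10801.
\bibitem{ye} X. Ye, Y. Wang, and Z. Zhang, {\it Asymptotic variance and quantitative central
limit theorem for underdamped Langevin dynamics on Riemannian manifolds}, arXiv:2611.40263.
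\bibitem{baudoin} F. Baudoin, M. Gordina, and D. P. Herzog, {\it Gamma calculus beyond Villani
and explicit convergence estimates for Langevin dynamics with singular potentials},
arXiv:1907.03092.
\bibitem{camrud} E. Camrud, D. P. Herzog, G. Stoltz, and M. Gordina, {\it Weighted
$L^2$-contractivity of Langevin dynamics with singular potentials}, arXiv:2104.10574.
\bibitem{ottobre} M. Ottobre and G. A. Pavliotis, Nonlinearity {\bf 24}, 1629 (2011).
\bibitem{duong} M. H. Duong and H. D. Nguyen, {\it Asymptotic analysis for the generalized
Langevin equation with singular potentials}, arXiv:2305.03637.
\bibitem{brigati} G. Brigati, F. L\"orler, and L. Wang, {\it Hypocoercivity meets lifts},
arXiv:2412.10890.
\bibitem{klo} T. Komorowski, C. Landim, and S. Olla, {\it Fluctuations in Markov Processes}
(Springer, 2012).
\bibitem{lqsy} C. Landim, J. Quastel, M. Salmhofer, and H.-T. Yau, Commun. Math. Phys.
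{\bf 244}, 455 (2004).
\bibitem{dechant} A. Dechant, J. Garnier-Brun, and S. Sasa, {\it Thermodynamic bounds on
correlation times}, arXiv:2303.13038.
\bibitem{helffer} B. Helffer and F. Nier, {\it Hypoelliptic Estimates and Spectral Theory for
Fokker-Planck Operators and Witten Laplacians} (Springer, 2005).
\bibitem{ruelle} D. Ruelle, Commun. Math. Phys. {\bf 18}, 127 (1970).
\bibitem{basuev} A. G. Basuev, Theor. Math. Phys. {\bf 37}, 923 (1978).
\bibitem{lang} R. Lang, Z. Wahrsch. Verw. Gebiete {\bf 38}, 55 (1977).
\bibitem{marchioro} C. Marchioro, A. Pellegrinotti, M. Pulvirenti, and L. Triolo,
J. Stat. Phys. {\bf 19}, 499 (1978).
\end{thebibliography}
\end{document}
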